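\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\TB}{\mathbf{T}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
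\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety with trivial canonical bundle. We prove that if $Y$ is the projective line or a del Pezzo surface, then every semiorthogonal decomposition of the derived category of $X\times Y$ is pulled back from $Y$. The same holds for the blow-up of the plane in any number of very general points of a smooth cubic. This classifies the admissible subcategories on $X\times\PM^1$ and $X\times\PM^2$, and shows that none of these products contains a phantom. Such statements were known when $X$ is an abelian variety, by a method which does not apply to any K3 surface.

The proof treats a projection functor as a matrix of endofunctors of the derived category of $X$, and shows that all of its entries are scalars.
\end{abstract}

\title{Semiorthogonal decompositions with Calabi--Yau coefficients}
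\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper is about semiorthogonal decompositions of a product $X\times Y$ of smooth complex projective varieties. Write $D(X)$ for the bounded derived category of coherent sheaves. Each admissible subcategory $\AC_0\subset D(Y)$ gives an admissible subcategory $D(X)\boxtimes\AC_0\subset D(X\times Y)$, which we say is \emph{pulled back from $Y$}. If $D(X)$ has no semiorthogonal decompositions of its own, one would like to know whether there are any others.

The basic examples of indecomposable categories come from \emph{Calabi--Yau varieties}, by which we mean connected varieties with $\omega_X\cong\OC_X$. Their indecomposability is a short consequence of Serre duality \cite{Bri}. That argument says nothing about $X\times\PM^1$, whose canonical bundle has no sections. Pirozhkov \cite{PirStab} answered the question for varieties with finite Albanese map, but his method is not available for a K3 surface. As far as we know, it was open even whether the product of a K3 surface with $\PM^1$ contains a phantom.

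Our main result, Theorem \ref{thm:main}, answers the question for every Calabi--Yau variety $X$ when $Y$ is a Fano variety of dimension at most two, and for some other $Y$ as well. We do not answer it for all $Y$; see \S\ref{subsec:open}.

\subsection{Structure of the paper}

There are two parts. Part 1 is introductory: \S\ref{sec:summary} states the results and explains the idea on an example, while \S\ref{sec:apps} gives applications and compares with earlier work. Part 2 contains the proofs. In \S\ref{sec:kernels} we set up kernels and idempotents. In \S\ref{sec:scalar} we study scalar kernels and their behavior in families. In \S\ref{sec:rows} we prove a criterion which holds for arbitrary $Y$, and in \S\ref{sec:proof} we use it to prove the main theorem.

\part{Extended Introduction}

\section{Summary of the results}\label{sec:summary}

\subsection{The product theorem}

Varieties are smooth, connected and projective over $\C$ unless we say otherwise, and points are closed points.

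\begin{theorem}[Product Theorem]\label{thm:main}
Let $X$ be a Calabi--Yau variety, and let $Y$ be one of the following:
\begin{enumerate}
\item the projective line;
\item a rational surface with a smooth connected anticanonical curve $E$ which meets every curve in $Y$;
\item a variety with a smooth morphism onto a variety with finite Albanese map, all of whose fibers are as in (1) or (2).
\end{enumerate}
Then every admissible subcategory of $D(X\times Y)$ is pulled back from $Y$.
\end{theorem}

\begin{remark}\label{rmk:surfaces}
Every del Pezzo surface satisfies (2), since a general anticanonical curve is smooth and ample. So does the blow-up of $\PM^2$ in any number of very general points of a smooth cubic. There one takes $E$ to be the strict transform of the cubic, and notes that $\Pic(Y)\to\Pic(E)$ is injective.
\end{remark}

The essential case is $H^1(X,\OC_X)=0$, which we assume for the rest of this section.

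\subsection{Projections in linear algebra}

Let $U$ be a vector space and $Y$ a finite set. An idempotent operator $p$ on $U\otimes\C^Y$ is a matrix with entries $p_{y,z}\in\End(U)$. It has the form $1\otimes p_0$ exactly when all of these entries are scalars.

We use the same picture for derived categories. The projection onto an admissible subcategory $\AC\subset D(X\times Y)$ has a Fourier--Mukai kernel $\PB$. Restricting $\PB$ to a point $(y,z)\in Y\times Y$ gives an \emph{entry} $\PB_{y,z}\in D(X\times X)$, which is the kernel of an endofunctor of $D(X)$.

\begin{definition}\label{def:scalar}
Let $\one=\OC_\Delta\in D(X\times X)$ be the kernel of the identity functor. An object of $D(X\times X)$ is \emph{scalar} if each of its cohomology sheaves is a direct sum of copies of $\one$.
\end{definition}

In linear algebra, being scalar is a closed condition. For kernels it is an open condition (Proposition \ref{prop:open}), because $\one$ is rigid. For the entries in a row of an idempotent, the property also tends to pass to limits. Together these facts let us deduce that all entries are scalar from knowing that some of them are.

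\begin{theorem}[Scalar Criterion]\label{thm:criterion}
Let $X$ be Calabi--Yau with $H^1(X,\OC_X)=0$, and let $Y$ be any variety of positive dimension. Let $Z\subset Y$ be a closed subset which meets every curve in $Y$. If $\PB_{y,z}$ is scalar for all $y,z\in Z$, then $\AC$ is pulled back from $Y$.
\end{theorem}

\subsection{Example: the projective line}

The first scalar entries come from an anticanonical divisor. Take $Y=\PM^1$ and two points $a\neq b$. By a theorem of Addington, the cone of the natural map
\[
\begin{pmatrix}\PB_{a,a}&\PB_{a,b}\\ \PB_{b,a}&\PB_{b,b}\end{pmatrix}\longrightarrow\begin{pmatrix}\one&0\\0&\one\end{pmatrix}
\]
is an autoequivalence of $D(X)\oplus D(X)$. An autoequivalence must either preserve the two summands or exchange them. In the first case $\PB_{a,b}=0$, and in the second case $\PB_{a,a}\cong\one$. Either way we have found a scalar entry, without knowing anything about the autoequivalences of $D(X)$.

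On a surface, the two points are replaced by an elliptic curve. The role of disconnectedness is then played by translations and line bundles of degree zero.

\subsection{Related non-examples}\label{subsec:nonexamples}

It is not enough for $\omega_X$ to be torsion. If $X$ is an Enriques surface, then $\OC_{X\times\PM^1}$ is an exceptional object, and the subcategory it generates is not pulled back from $\PM^1$.

One also cannot replace $X\times Y\to X$ by an arbitrary morphism $V\to X$, and ask that every admissible subcategory of $D(V)$ be stable under tensoring with objects from $X$. This fails for $\langle\OC\rangle\subset D(\PM^1)$ and any nonconstant map $\PM^1\to X$. Every projective K3 surface receives such a map.

\section{Applications and context}\label{sec:apps}

\subsection{Classification and phantoms}

The nonzero proper admissible subcategories of $D(\PM^1)$ are the $\langle\OC(i)\rangle$. Pirozhkov \cite{PirDP} proved that every admissible subcategory of $D(\PM^2)$ is generated by part of a mutation of $(\OC,\OC(1),\OC(2))$. Hence Theorem \ref{thm:main} gives a complete classification in these two cases.

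\begin{corollary}
Let $X$ be Calabi--Yau.
\begin{enumerate}
\item The nonzero proper admissible subcategories of $D(X\times\PM^1)$ are the categories $D(X)\boxtimes\OC(i)$, for $i\in\Z$.
\item The admissible subcategories of $D(X\times\PM^2)$ are the categories $D(X)\boxtimes\AC_0$, where $\AC_0$ is generated by part of a mutation of $(\OC,\OC(1),\OC(2))$.
\end{enumerate}
In particular, for $r=1,2$, every semiorthogonal decomposition of $D(X\times\PM^r)$ into indecomposable pieces consists of $r+1$ copies of $D(X)$.
\end{corollary}

A \emph{phantom} is a nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish. Phantoms occur on products of surfaces \cite{GO}, and on the blow-up of $\PM^2$ in ten general points \cite{Kra}.

\begin{corollary}
If $X$ is Calabi--Yau and $Y$ is $\PM^1$ or one of the surfaces in Remark \ref{rmk:surfaces}, then $D(X\times Y)$ contains no phantom.
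\end{corollary}

\begin{proof}
Pulling back to $X\times Y$ and then restricting to $\{x\}\times Y$ exhibits $\AC_0$ as a retract of $D(X)\boxtimes\AC_0$. So if the latter is a phantom, then so is $\AC_0$. There are no phantoms on $\PM^1$, on del Pezzo surfaces \cite{PirDP}, or on blow-ups of $\PM^2$ in very general points of a smooth cubic \cite{BK}.
\end{proof}

\subsection{Connections to previous work}

The closest earlier work is \cite{PirStab}. Building on the rigidity theorem of Kawatani and Okawa \cite{KO}, Pirozhkov shows that varieties with finite Albanese map have the stability property discussed in \S\ref{subsec:nonexamples}. For such $X$ he deduces the conclusion of Theorem \ref{thm:main} for all $Y$, and the absence of phantoms when $Y$ is $\PM^1$ or a del Pezzo surface. We use his theorem to reduce to the case $H^1(X,\OC_X)=0$ and to obtain part (3). Lemma \ref{lem:product} is a variant of his Lemma 5.3.

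The idea of studying an admissible subcategory through Addington's twist on an anticanonical divisor comes from \cite{PirDP}, as does the use of the supports of projections of skyscraper sheaves. Borisov and Kemboi \cite{BK} applied that method to blow-ups along a cubic, exploiting the restriction map $\Pic(Y)\to\Pic(E)$, as we do in \S\ref{subsec:surfaces}. Those papers rely on the classification of autoequivalences of an elliptic curve. No such classification is available for $X\times E$, and the arguments of \S\ref{sec:scalar} and \S\ref{sec:rows} take its place. The language of complementary idempotents and scalar functors is borrowed from \cite{Hog,EH}, although our scalars are closed under cones.

\subsection{What remains open}\label{subsec:open}

Theorem \ref{thm:criterion} holds for every $Y$, but we can check its hypothesis only in the cases above. For a Fano threefold such as $\PM^3$, the anticanonical divisor is a K3 surface, and we have no analog of Lemma \ref{lem:elliptic}. Our proof also does not treat surfaces containing curves disjoint from $E$, such as weak del Pezzo surfaces with $(-2)$-curves.

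\part{The Product Theorem}

\section{Kernels and idempotents}\label{sec:kernels}

\subsection{Conventions}\label{subsec:conventions}

All functors are derived unless stated otherwise, and $\Hom^\bullet$ denotes the sum of the Ext groups. We use the same letter for a kernel $K\in D(V\times V')$ and its functor $D(V)\to D(V')$. Composition of kernels is written $\circ$. The right adjoint of $K$ has kernel $K^R=K^\vee\otimes\omega_V[\dim V]$.

We use three standard facts.
\begin{itemize}
\item An object whose restrictions to all fibers of a projection vanish is zero. In particular, a kernel which kills all skyscraper sheaves is zero.
\item If a line bundle $L$ is trivial on an open neighborhood of the support of $F$, then $F\otimes L\cong F$.
\item The powers of a very ample line bundle on $V$ generate $D(V)$ as a thick subcategory, and finitely many powers suffice \cite[Theorem 4]{Orl}.
\end{itemize}

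\subsection{Complementary idempotents}

\begin{definition}
A \emph{pair of complementary idempotents} on $V$ is a distinguished triangle
\begin{equation}\label{eq:PQ}
\PB\xrightarrow{\ \varepsilon\ }\OC_{\Delta_V}\longrightarrow\QB\longrightarrow\PB[1]
\end{equation}
in $D(V\times V)$ such that $\PB\circ\QB\cong0\cong\QB\circ\PB$.
\end{definition}

Let $\AC\subset D(V)$ be admissible, and let $\BC=\AC^\perp$, so that $\Hom^\bullet(\AC,\BC)=0$. By \cite[Theorem 7.1]{Kuz} and its proof, there is a triangle \eqref{eq:PQ} such that $\PB F\to F\to\QB F$ is the decomposition of $F$ into its components in $\AC$ and $\BC$. This is a pair of complementary idempotents.

The advantage of the definition is that it is preserved by exchanging the two factors of $V\times V$. Semiorthogonality is a formal consequence of it.

\begin{lemma}\label{lem:semiorth}
For any pair of complementary idempotents, $\Hom^\bullet(\PB F,\QB F')=0$ for all $F,F'\in D(V)$.
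\end{lemma}

\begin{proof}
Let $f\colon\PB F\to\QB F'[k]$. By naturality of $\varepsilon$, the map $f\circ\varepsilon_{\PB F}$ factors through $\PB\QB F'[k]=0$. The cone of $\varepsilon_{\PB F}$ is $\QB\PB F=0$, so $\varepsilon_{\PB F}$ is an isomorphism. Thus $f=0$.
\end{proof}

\subsection{Recognizing a product}

For $\AC_0\subset D(Y)$, we let $D(X)\boxtimes\AC_0$ denote the thick subcategory generated by the objects $F\boxtimes A$ with $F\in D(X)$ and $A\in\AC_0$. A semiorthogonal decomposition of $D(Y)$ induces one of $D(X\times Y)$ in this way. The next lemma holds for arbitrary $X$ and $Y$.

\begin{lemma}\label{lem:product}
Let $\AC\subset D(X\times Y)$ be admissible. Suppose that $\PB\OC_{(x,y)}$ is supported on $\{x\}\times Y$ for every point $(x,y)$. Then $\AC$ is pulled back from $Y$.
\end{lemma}

\begin{proof}
Let $p\colon X\times Y\to X$ be the projection, and let $L$ be a line bundle on $X$. The hypothesis gives $p^*L\otimes\PB\OC_{(x,y)}\cong\PB\OC_{(x,y)}$. Hence $\QB\circ(p^*L\otimes-)\circ\PB$ kills all skyscraper sheaves, and so it vanishes. This says that $p^*L\otimes\AC\subset\AC$.

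Now let $A\in\AC$ and $B\in\BC$. We have just seen that $\Hom^\bullet(L,p_*\sHom(A,B))=0$ for every $L$, so $p_*\sHom(A,B)=0$. Writing $A_x$ and $B_x$ for the restrictions to $\{x\}\times Y$, base change gives
\begin{equation}\label{eq:fiberwise}
\Hom^\bullet(A_x,B_x)=0\qquad\text{for all }x\in X.
\end{equation}

Choose a generator $G$ of $D(Y)$, and put $G'=\PB(\OC_X\boxtimes G)$ and $G''=\QB(\OC_X\boxtimes G)$. Let $\AC_x$ and $\BC_x$ be the thick subcategories generated by $G'_x$ and $G''_x$. They are semiorthogonal by \eqref{eq:fiberwise}, and there is a triangle $G'_x\to G\to G''_x$. Therefore they form a semiorthogonal decomposition of $D(Y)$. By semicontinuity,
\[
\Hom^\bullet(G'_{x'},G''_x)=0=\Hom^\bullet(G'_x,G''_{x'})
\]
for $x'$ near $x$, which implies $\AC_{x'}=\AC_x$. Since $X$ is connected, the decomposition $(\AC_x,\BC_x)$ is independent of $x$. Call it $(\AC_0,\BC_0)$.

By \eqref{eq:fiberwise}, every $A\in\AC$ has all of its restrictions $A_x$ in $\AC_0$. By base change $A$ is left orthogonal to $D(X)\boxtimes\BC_0$, so $\AC\subset D(X)\boxtimes\AC_0$. In the same way $\BC\subset D(X)\boxtimes\BC_0$. Both pairs are semiorthogonal decompositions, so the inclusions are equalities.
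\end{proof}

\section{Scalar kernels}\label{sec:scalar}

From here until the end of \S\ref{subsec:surfaces}, $X$ is a Calabi--Yau variety of dimension $n$ with $H^1(X,\OC_X)=0$. Then also $H^0(X,T_X)=0$. Indeed $T_X\cong\Omega_X^{n-1}$, and $h^{n-1,0}=h^{0,n-1}=h^{0,1}$ by Hodge symmetry and Serre duality. Consequently
\begin{equation}\label{eq:rigid}
\End(\one)=\C,\qquad\Ext^1(\one,\one)\cong H^1(X,\OC_X)\oplus H^0(X,T_X)=0.
\end{equation}

For $K\in D(X\times X)$ we write $K^\dagger$ for its adjoint, the transpose of $K^\vee[n]$. This is an exact contravariant operation. It satisfies $K^{\dagger\dagger}\cong K$, $\one^\dagger\cong\one$, and $(K\circ K')^\dagger\cong K'^\dagger\circ K^\dagger$.

\subsection{Basic properties}

\begin{lemma}\label{lem:thick}
The scalar kernels form a thick subcategory of $D(X\times X)$. It is closed under composition, transposition, and $\dagger$.
\end{lemma}

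\begin{proof}
By \eqref{eq:rigid}, the finite direct sums of copies of $\one$ are closed under kernels, cokernels and extensions of sheaves. So the scalar kernels form a thick subcategory, and it is the triangulated hull of $\one$. The remaining statements follow, since they hold for $\one$.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $L$ be a nonzero scalar kernel. If $K\circ L$ is scalar, then $K$ is scalar.
\end{lemma}

\begin{proof}
We induct on the number of nonzero cohomology sheaves of $K$. Let $\HC^a(K)$ and $\HC^b(L)\cong\one^{\oplus r}$ be the top nonzero cohomology sheaves. There is a triangle
\[
K\circ\tau_{<b}L\longrightarrow K\circ L\longrightarrow K^{\oplus r}[-b].
\]
Its first term is an iterated extension of objects $K[-j]$ with $j<b$, so it lies in degrees less than $a+b$. Hence $\HC^{a+b}(K\circ L)\cong\HC^a(K)^{\oplus r}$, and $\HC^a(K)$ is scalar. It follows that $(\tau_{<a}K)\circ L$ is scalar, and induction applies.
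\end{proof}

\subsection{Families}

Let $S$ be a smooth variety, not necessarily projective. A \emph{family over $S$} is an object $K\in D(X\times X\times S)$. Its fibers are written $K_s\in D(X\times X)$, and we call $K$ \emph{scalar} if every $K_s$ is scalar. When $S$ is projective, $\Gamma(S,K)\in D(X\times X)$ denotes the pushforward.

Given two families $K,K'$ over $S$, base change produces a family over $S\times S$ with fibers $K_s^\dagger\circ K'_{s'}$. We write $[K,K']$ for its restriction to the diagonal. If $S$ is projective, we may also view $K$ and $K'$ as functors $D(X)\to D(X\times S)$, and then the formula for the right adjoint gives
\begin{equation}\label{eq:bracket}
\Gamma(S,[K,K'])\cong K^R\circ K'.
\end{equation}

\begin{proposition}[Openness]\label{prop:open}
Let $K$ be a family over $S$. The set $U$ of points $s$ for which $K_s$ is scalar is open. Over $U$, each cohomology sheaf of $K$ has the form $\one\boxtimes W$, for a coherent sheaf $W$ on $U$.
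\end{proposition}

\begin{proof}
Suppose $K_s$ is scalar, and let $\mg$ be the ideal of $s$. Let $\FC=\HC^m(K)$ be the top nonzero cohomology sheaf. As a complex on $X\times X$, the object $K\otimes\OC_S/\mg^k$ is an iterated extension of copies of $K_s$, so it is scalar. Its cohomology in degree $m$ is $\FC/\mg^k\FC$. Therefore
\[
\FC/\mg^k\FC\cong\one\otimes_\C W_k,\qquad W_k=H^0(\FC/\mg^k\FC),
\]
compatibly with the action of $\OC_S$. In particular $W_{k+1}/\mg^kW_{k+1}=W_k$.

Let $I$ be the ideal of $\Delta_X\times S$. We have $I\FC\subset\mg^k\FC$ for all $k$, so by Krull's intersection theorem $I\FC$ vanishes along the fiber over $s$. Since $X$ is proper, we may shrink $S$ so that $I\FC=0$. We then regard $\FC$ as a sheaf on $X\times S$.

Let $q\colon X\times S\to S$ be the projection, and let $W$ be the underived pushforward of $\FC$. The theorem on formal functions identifies the completion of $W$ at $s$ with $\varprojlim W_k$, so $W/\mg^kW=W_k$. Thus the counit $q^*W\to\FC$ is an isomorphism modulo every $\mg^k$. It is therefore an isomorphism along the fiber over $s$, and hence everywhere after shrinking $S$ again.

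So $\FC\cong\one\boxtimes W$ near $s$, and this is a scalar family. It follows that the fiber of $\tau_{<m}K$ at $s$ is scalar. By induction, all cohomology sheaves of $K$ have the stated form near $s$, so $K$ is scalar near $s$. The isomorphisms are given by counits, so they glue over $U$.
\end{proof}

\begin{corollary}\label{cor:integrate}
Suppose $S$ is projective and $G\in D(S)$ is supported in $U$. Then $\Gamma(S,K\otimes G)$ is scalar.
\end{corollary}

\begin{proof}
It is an iterated extension of shifts of the objects $\one\otimes R\Gamma(U,W\otimes G)$.
\end{proof}

\subsection{Two tests for scalar families}

\begin{lemma}\label{lem:finite}
Let $M$ be a family over a projective variety $S$ of positive dimension. Suppose that $\Gamma(S,M)$ is scalar, and that $M_s$ is scalar for all but finitely many $s$. Then $M$ is scalar.
\end{lemma}

\begin{proof}
Consider the thick subcategory of those $G\in D(S)$ for which $\Gamma(S,M\otimes G)$ is scalar. It contains $\OC_S$. Choose a very ample divisor $H$ which avoids the finitely many exceptional points. By Corollary \ref{cor:integrate}, the subcategory contains the cone of $\OC_S(kH)\to\OC_S((k+1)H)$ for every $k\in\Z$. Hence it contains every $\OC_S(kH)$, and so it is all of $D(S)$. Now take $G=\OC_s$.
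\end{proof}

\begin{lemma}\label{lem:fourier}
Let $M$ be a family over an elliptic curve $E$. If $\Gamma(E,M\otimes L)$ is scalar for every $L\in\Pic^0(E)$, then $M$ is scalar.
\end{lemma}

\begin{proof}
Let $\widehat E=\Pic^0(E)$, and let $\widehat M$ be the family over $\widehat E$ obtained from $M$ by the integral transform with the Poincar\'e bundle. Its fiber at $L$ is $\Gamma(E,M\otimes L)$, so $\widehat M$ is scalar. Let $\Phi\colon D(\widehat E)\to D(E)$ be the transform in the other direction. By the projection formula and Corollary \ref{cor:integrate},
\[
\Gamma(E,M\otimes\Phi G)\cong\Gamma(\widehat E,\widehat M\otimes G)
\]
is scalar for every $G\in D(\widehat E)$. Since $\Phi$ is an equivalence \cite{Muk}, we can take $\Phi G$ to be any skyscraper sheaf.
\end{proof}

\section{The rows of an idempotent}\label{sec:rows}

In this section $Y$ is any variety of positive dimension, and $(\PB,\QB)$ is any pair of complementary idempotents on $X\times Y$.

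\subsection{Rows}

We view $\PB$ and $\QB$ as families over $Y\times Y$, where the first coordinate is the source. The \emph{row} $\PB_y$ is the restriction of $\PB$ to $\{y\}\times Y$. It is a family over $Y$, and it is the kernel of the functor $F\mapsto\PB(F\boxtimes\OC_y)$. Restricting \eqref{eq:PQ} gives a triangle
\begin{equation}\label{eq:row}
\PB_y\longrightarrow\one\boxtimes\OC_y\longrightarrow\QB_y.
\end{equation}
On fibers, we get $\QB_{y,z}\cong\PB_{y,z}[1]$ for $z\ne y$, and a triangle
\begin{equation}\label{eq:diagonal}
\PB_{y,y}\longrightarrow\one\otimes\Lambda\longrightarrow\QB_{y,y},
\end{equation}
where $\Lambda\neq0$ is the derived fiber of $\OC_y$ at $y$. In particular, $\PB_{y,z}$ is scalar if and only if $\QB_{y,z}$ is.

\begin{lemma}\label{lem:rowvanish}
We have $\Gamma(Y,[\PB_y,\QB_y])=0$ and $\Hom^\bullet(\PB_y,\QB_y)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:semiorth}, $\Hom^\bullet(\PB_yF,\QB_yF')=0$ for all $F,F'\in D(X)$. So $\PB_y^R\circ\QB_y=0$, and the first claim follows from \eqref{eq:bracket}. For the second, push $\sHom(\PB_y,\QB_y)$ forward to the source copy of $X$. The fiber of the result at $x$ is $\Hom^\bullet(\PB_y\OC_x,\QB_y\OC_x)=0$.
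\end{proof}

\begin{lemma}\label{lem:connected}
The closed set $\Sigma=\{y\}\cup\{z\in Y:\PB_{y,z}\neq0\}$ is connected.
\end{lemma}

\begin{proof}
The triangle \eqref{eq:row} is supported over $\Sigma$, so it splits according to the connected components of $\Sigma$. A component not containing $y$ would give a nonzero summand $C$ of $\PB_y$ such that $C[1]$ is a summand of $\QB_y$. This contradicts Lemma \ref{lem:rowvanish}.
\end{proof}

\subsection{When a row is scalar}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:row}
Fix $y\in Y$. Suppose that $\PB_{y,z}^\dagger\circ\QB_{y,z}$ is scalar for all but finitely many $z\in Y$. Then the row $\PB_y$ is scalar.
\end{proposition}

\begin{proof}
First suppose that $\Sigma=\{y\}$. The canonical bundle of $X\times X\times Y$ is trivial near $X\times X\times\{y\}$. By Serre duality, $\Hom^\bullet(\QB_y,\PB_y)$ is then dual to $\Hom^\bullet(\PB_y,\QB_y)=0$, up to shift. So \eqref{eq:row} splits, and $\PB_y$ is a summand of the scalar family $\one\boxtimes\OC_y$.

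Now suppose that $\Sigma\neq\{y\}$. By Lemma \ref{lem:connected}, $\Sigma$ has no isolated points. Abbreviate $A_z=\PB_{y,z}$ and $B_z=\QB_{y,z}$. By Lemmas \ref{lem:rowvanish} and \ref{lem:finite}, the family $[\PB_y,\QB_y]$ is scalar. Apply Proposition \ref{prop:open} over $Y\times Y$. We obtain an open neighborhood $N$ of the diagonal such that
\begin{equation}\label{eq:near}
A_z^\dagger\circ B_{z'}\text{ is scalar for all }(z,z')\in N.
\end{equation}
We may assume that $N$ is symmetric. Let $\Sigma^\circ$ be the set of $z\in\Sigma$ for which $A_z$ is scalar. It is open in $\Sigma$, again by Proposition \ref{prop:open}. We show that it is nonempty and closed.

Choose $z\in\Sigma\smallsetminus\{y\}$ with $(y,z)\in N$. By \eqref{eq:near}, both $A_y^\dagger\circ B_z$ and $A_z^\dagger\circ B_y$ are scalar. Applying $\dagger$ to the second of these, and using $B_z\cong A_z[1]$, we see that $B_y^\dagger\circ B_z$ is scalar. From \eqref{eq:diagonal} we get a triangle
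\[
B_y^\dagger\circ B_z\longrightarrow B_z\otimes\Lambda^*\longrightarrow A_y^\dagger\circ B_z.
\]
The outer terms are scalar, hence so is $B_z$. Thus $z\in\Sigma^\circ$.

Next let $z$ lie in the closure of $\Sigma^\circ$. The points $z'\in\Sigma^\circ$ with $(z,z')\in N$ form a nonempty open subset of $\Sigma$. Since $y$ is not isolated, this subset contains some $z'\neq y$. Then $B_{z'}\cong A_{z'}[1]$ is scalar and nonzero. By \eqref{eq:near} and Lemma \ref{lem:cancel}, $A_z^\dagger$ is scalar. Thus $z\in\Sigma^\circ$.

Since $\Sigma$ is connected, $\Sigma^\circ=\Sigma$. Outside $\Sigma$ the entries are zero, so $\PB_y$ is scalar.
\end{proof}

\begin{remark}
The proposition is not a pointwise statement. Every invertible kernel $K$ satisfies $K^\dagger\circ K\cong\one$, and a K3 surface has many invertible kernels which are not scalar. The triangle \eqref{eq:diagonal} is what ties the row to the identity functor.
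\end{remark}

\subsection{The proof of the scalar criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that a row $\PB_y$ is scalar at all points of $Z$. By Proposition \ref{prop:open}, the points where it is not scalar form a closed set. This set misses $Z$, so it contains no curve, and is therefore finite. By Proposition \ref{prop:row} the whole row is scalar.

This applies to every $y\in Z$, so $\PB$ is scalar on $Z\times Y$. Now pass to the transposed pair of complementary idempotents, whose entry at $(z,y)$ is the transpose of $\PB_{y,z}$. Every row of the transposed idempotent is scalar at all points of $Z$, hence is scalar. Therefore $\PB$ is scalar on $Y\times Y$. In particular it is supported on $\Delta_X\times Y\times Y$, and Lemma \ref{lem:product} applies.
\end{proof}

\section{The proof of the product theorem}\label{sec:proof}

\subsection{Two results on autoequivalences}

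The first result is due to Addington \cite[\S2]{Add}. See \cite{AL} for the theory of spherical functors at the level of kernels, and \cite{PirDP} for this application of it.

\begin{theorem}[Addington]\label{thm:addington}
Let $W\subset V$ be a smooth anticanonical divisor, possibly disconnected, and let $\AC\subset D(V)$ be admissible with projection kernel $\PB$. Then the restriction functor $\AC\to D(W)$ is spherical. Its twist is an autoequivalence of $D(W)$, whose kernel $\TB$ fits into a distinguished triangle
\begin{equation}\label{eq:twist}
\PB|_{W\times W}\longrightarrow\OC_{\Delta_W}\longrightarrow\TB.
\end{equation}
\end{theorem}

The second is \cite[Th\'eor\`eme 4.18]{Rou}; see also \cite[Lemma 3.1]{PS}. We regard elements of $\Aut^0(W)\times\Pic^0(W)$ as kernels of autoequivalences.

\begin{theorem}[Rouquier]\label{thm:rouquier}
Let $\TB$ be the kernel of an autoequivalence of $D(W)$, for a connected variety $W$. For each $g'\in\Aut^0(W)\times\Pic^0(W)$ there is some $g\in\Aut^0(W)\times\Pic^0(W)$ with $g'\circ\TB\cong\TB\circ g$.
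\end{theorem}

Fix an admissible subcategory $\AC\subset D(X\times Y)$. Since $\omega_X$ is trivial, the product of $X$ with an anticanonical divisor of $Y$ is an anticanonical divisor of $X\times Y$. We continue to assume that $H^1(X,\OC_X)=0$.

\subsection{The projective line}\label{subsec:line}

Let $Y=\PM^1$, and fix a point $a$. By Theorem \ref{thm:criterion} with $Z=\{a\}$, it suffices to show that $\PB_{a,a}$ is scalar. If $\PB_{a,b}=0$ for all $b\ne a$, this follows from Proposition \ref{prop:row}.

Otherwise choose $b\neq a$ with $\PB_{a,b}\neq0$, and apply Theorem \ref{thm:addington} to $W=X\times\{a,b\}$. As $X$ is connected, $D(X)$ has no nontrivial orthogonal decomposition \cite{Bri}. So $\TB$ either preserves or exchanges the two summands of $D(W)=D(X)\oplus D(X)$. It must exchange them, because $\TB_{a,b}\cong\PB_{a,b}[1]\neq0$. Hence $\TB_{a,a}=0$, and \eqref{eq:twist} gives $\PB_{a,a}\cong\one$. \qed

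\subsection{Anticanonical surfaces}\label{subsec:surfaces}

Let $Y$ and $E$ be as in Theorem \ref{thm:main}(2), so that $E$ has genus one. Let $\TB$ be the twist for $W=X\times E$, viewed as a family over $E\times E$. By \eqref{eq:twist}, an entry $\TB_{y,z}$ is scalar if and only if $\PB_{y,z}$ is scalar. Moreover,
\begin{equation}\label{eq:offdiag}
\TB_{y,z}\cong\PB_{y,z}[1]\cong\QB_{y,z}\qquad\text{for distinct }y,z\in E.
\end{equation}

\begin{lemma}\label{lem:elliptic}
The kernel $\TB_{y,z}^\dagger\circ\TB_{y',z'}$ is scalar for all $y,z,y',z'\in E$.
\end{lemma}

\begin{proof}
Write $J_y=\one\boxtimes\OC_y$ for the kernel of the functor $D(X)\to D(W)$ given by $F\mapsto F\boxtimes\OC_y$. The rows of $\TB$ are $\TB_y=\TB\circ J_y$. Since $\TB$ is invertible, \eqref{eq:bracket} gives
\begin{equation}\label{eq:Trows}
\Gamma(E,[\TB_y,\TB_{y''}])\cong J_y^R\circ J_{y''}\cong\one\otimes\Hom^\bullet_E(\OC_y,\OC_{y''})
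\end{equation}
for every $y''\in E$. This is scalar.

Let $\tau$ be the translation of $E$ taking $z$ to $z'$, and let $L\in\Pic^0(E)$. Because $H^0(X,T_X)$ and $H^1(X,\OC_X)$ vanish, the group $\Aut^0(W)\times\Pic^0(W)$ consists of translations of $E$ and degree zero line bundles on $E$. Each of its elements therefore carries $J_{y'}$ to some $J_{y''}$. By Theorem \ref{thm:rouquier}, we have $L\otimes\tau^*\TB_{y'}\cong\TB_{y''}$ for some $y''$.

By \eqref{eq:Trows}, it follows that $\Gamma(E,[\TB_y,\tau^*\TB_{y'}]\otimes L)$ is scalar for every $L\in\Pic^0(E)$. By Lemma \ref{lem:fourier}, the family $[\TB_y,\tau^*\TB_{y'}]$ is scalar. Its fiber at $z$ is the kernel in the statement.
\end{proof}

\begin{lemma}\label{lem:generalpoint}
There is a point $y\in E$ such that every curve in $Y$ meets $E\smallsetminus\{y\}$.
\end{lemma}

\begin{proof}
The group $\Pic(Y)$ is countable, since $Y$ is rational. For each $L\in\Pic(Y)$ and $m\geq1$, only finitely many points $y$ satisfy $L|_E\cong\OC_E(my)$. Choose $y$ outside this countable set. Every curve $C\subset Y$ meets $E$ by hypothesis. If $C\cap E=\{y\}$, then $\OC_Y(C)|_E\cong\OC_E(my)$ for some $m\geq 1$, which we have excluded.
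\end{proof}

Fix $y$ as in Lemma \ref{lem:generalpoint}. By \eqref{eq:offdiag} and Lemma \ref{lem:elliptic}, the family $[\PB_y,\QB_y]$ is scalar at every point of $E\smallsetminus\{y\}$. The set where it is not scalar is closed and contains no curve, so it is finite. By Proposition \ref{prop:row}, the row $\PB_y$ is scalar. Hence the row $\TB_y$ is scalar.

Since $\TB$ is invertible, some entry $\TB_{y,z}$ of this row is nonzero. For any $y',z'\in E$, the kernel $\TB_{y',z'}^\dagger\circ\TB_{y,z}$ is scalar by Lemma \ref{lem:elliptic}, so $\TB_{y',z'}$ is scalar by Lemma \ref{lem:cancel}. Therefore $\PB$ is scalar on $E\times E$. Theorem \ref{thm:criterion} with $Z=E$ shows that $\AC$ is pulled back from $Y$. \qed

\subsection{Fibrations}

We now drop the assumption that $H^1(X,\OC_X)=0$. The following is a special case of the main theorem of \cite{PirStab}.

\begin{theorem}[Pirozhkov]\label{thm:pirozhkov}
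Let $f\colon V\to B$ be a morphism of varieties, where $B$ has finite Albanese map. Then every admissible subcategory of $D(V)$ is stable under tensoring with $f^*F$, for all $F\in D(B)$.
\end{theorem}

\begin{lemma}\label{lem:fibration}
Let $X\to B_1$ and $Y\to B_2$ be smooth surjective morphisms with connected fibers, where $B_1$ and $B_2$ have finite Albanese maps (they may be points). Suppose that for all fibers $X'$ and $Y'$, every admissible subcategory of $D(X'\times Y')$ is pulled back from $Y'$. Then every admissible subcategory $\AC\subset D(X\times Y)$ is pulled back from $Y$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:pirozhkov}, both $\AC$ and $\BC=\AC^\perp$ are linear over $B_1\times B_2$. Fix a point $(x,y)$, and let $j\colon X'\times Y'\to X\times Y$ be the fiber through it. By base change \cite[Theorem 5.6]{Kuz}, there is a semiorthogonal decomposition $(\AC',\BC')$ of $D(X'\times Y')$ with $j_*\AC'\subset\AC$ and $j_*\BC'\subset\BC$. By hypothesis it is pulled back from $Y'$, so the two components of $\OC_{(x,y)}$ are supported on $\{x\}\times Y'$. Their pushforwards are the components of $\OC_{(x,y)}$ in $\AC$ and $\BC$. Now apply Lemma \ref{lem:product}.
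\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (1) and (2) by induction on $\dim X$. If $H^1(X,\OC_X)=0$, they were proved in \S\ref{subsec:line} and \S\ref{subsec:surfaces}. Otherwise the Albanese variety of $X$ has positive dimension. Since $\omega_X$ is trivial, the Albanese map is an \'etale locally trivial fibration with connected fibers \cite[Theorem 8.3]{Kaw}. By adjunction its fibers are Calabi--Yau varieties, of smaller dimension. We conclude by induction and Lemma \ref{lem:fibration}, with $B_2$ a point.

Part (3) follows from (1) and (2) by Lemma \ref{lem:fibration}, with $B_1$ a point.
\end{proof}

\end{document}
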